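# Competing Sellers of Positional Goods: An Equilibrium in Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study sellers of positional goods who compete in mechanisms, a problem left open by Xiao (2024). Each seller runs her own hierarchy or queue. Under Myerson regularity, a pure-strategy equilibrium exists for every number of sellers, and two equations determine it. Each seller pools her lowest customers in one basic tier and auctions the positions above it. No deviation is profitable, even one that uses lotteries, delay, or quotas and selects the buyers' response. This is the only symmetric equilibrium outcome in price lists, and no equilibrium in price lists yields the efficient sorting that a monopolist chooses. Competition expands coverage, but it lowers total surplus when the market is already covered. However many sellers share the market for a pure status good, they keep more than half of the monopoly revenue.

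> "*I had rather be the first man among these fellows, than the second man in Rome.*"
>
> — Julius Caesar, in Plutarch's *Lives*

## 1. Introduction

Buyers of positional goods can usually choose whom to be ranked against. A customer at the back of one queue can join another. A worker at the bottom of one firm can move to a rival, and a student can switch to a less crowded track. A seller who designs a hierarchy must therefore consider the hierarchies on offer elsewhere.

The monopoly problem is well understood. Xiao (2024) shows that, under the regularity condition of Myerson (1981), the seller excludes the lowest types and fully separates everyone else, as in an all-pay auction with a reserve price. That paper closes by posing the problem of sellers who compete in mechanisms.

Competition raises two difficulties. First, a seller cannot take her rivals' products as given. When she attracts their customers, their queues shorten and their tiers become more valuable. Second, her revenue is not concave, so first-order conditions do not establish an equilibrium.

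In this paper, I construct an equilibrium for any number of identical sellers and any smooth regular type distribution (Theorem 1). Each seller posts a *price list*, under which customers who pay more rank higher. The list contains one basic price and all prices above a strictly higher reserve. Low types share the basic tier, and high types are fully separated. No other mechanism earns more against this list. The result covers pure status goods, proportional intrinsic values, and markets in which everyone must buy. It extends to every intrinsic value above a threshold of order $1/n^2$, where $n$ is the number of sellers.

The proof lets a deviating seller choose the market price of every position. Her rivals' sales are linear in the positions that their prices buy, so most of her problem becomes concave. The remaining deviations would shrink her rivals' auctions drastically, and her own capacity makes them unprofitable.

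Next, I show that this is the only symmetric equilibrium outcome in price lists (Theorem 2). There is exactly one pool, and it is at the bottom. Thus, the assumption that delivers full separation under monopoly delivers pooling under competition. The reason is business stealing. Sellers cut their lowest price to attract each other's marginal customers. They end up serving so many that ranking the last ones finely would depress the premium paid by everyone above.

Finally, I turn to welfare. Competition admits more buyers and lowers payments, but it leaves the price of an upgrade unchanged for everyone a monopolist would serve. For a pure status good, it never removes as much as half of the monopoly revenue. When payments are effort, dividing a contest among competing organizations therefore leaves most of the rat race in place.

**Literature Review.** The preferences and the monopoly benchmark are those of Xiao (2024), who builds on Moldovanu, Sela, and Shi (2007) and on the majorization methods of Kleiner, Moldovanu, and Strack (2021). Board (2009), Rayo (2013), and Loertscher and Muir (2022) study related monopoly problems. Afèche (2013) shows that a monopolist may delay service on purpose. Writing revenue as a sum over upgrades follows Johnson and Myatt (2006).

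Earlier work on competition in priority service restricts the sellers' instruments. In the duopoly of Gershkov and Winter (2023), each seller prices one priority class. Sainathan (2020) considers two customer types, and Gao, Iyer, and Topaloglu (2019) set a fixed price against a priority auction. Wilson (1989) argues that oligopolists may have too little incentive to differentiate service. Damiano, Li, and Suen (2012) study two organizations that distribute resources across ranks to attract talent. To my knowledge, no earlier paper derives an equilibrium among sellers of positional goods who can deviate to arbitrary mechanisms.

In the literature on competing auctions, McAfee (1993) and Peters and Severinov (1997) study large markets, while Burguet and Sákovics (1999) and Virág (2010) let finitely many sellers choose reserve prices. The idea that competition can worsen sorting is not mine. Pai (2009), the closest precedent, shows that competing auctioneers may sell to a lower type when a higher type is present, and Damiano and Li (2008) obtain a related result for matchmakers. For positional goods, I establish existence under regularity and identify the exact form and size of the distortion.

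## 2. Model

### 2.1 Setup

There are $n\ge2$ sellers (she) with zero costs and a unit mass of buyers (he). Write $N=n-1$. Each buyer privately knows his type $\theta\in[0,\bar\theta]$, where $\bar\theta\le\infty$. The type distribution $F$ has a finite mean and a positive, continuously differentiable density $f$. I assume Myerson regularity: $J(\theta)=\theta-\frac{1-F(\theta)}{f(\theta)}$ is weakly increasing and has a unique zero $\theta^M$.

A buyer joins at most one seller, and each seller owns a share $1/n$ of the market's capacity. A customer's *position* is

$$t=n\left(\text{mass of his seller's customers above him}+\tfrac12\,\text{mass at his level}\right).\tag{1}$$

His status is $1-t$. If he pays $p$, his payoff is $\theta(1-t)+v(\theta)-p$, where $v$ is the intrinsic value of the good. In a queue, $t$ is his waiting time. With $n=1$, this is Xiao's model.

Until Section 5, I consider two markets.

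- In a *voluntary market*, $v(\theta)=\alpha\theta$ for some $\alpha\ge0$, and a buyer who opts out gets zero. Set $T=1+\alpha$. Opting out is equivalent to taking position $T$ for free. The case $\alpha=0$ is a pure status good, or a status contest in which $p$ is effort.
- In a *covered market*, every buyer must join some seller, so $v$ plays no role. Set $T=\infty$.

In both markets, a buyer minimizes $\theta t+p$.

**Mechanisms.** A mechanism is any anonymous rule that maps messages to levels, nonnegative payments, and possibly a delay added to (1). It may randomize, and it may condition on the whole distribution of messages. In a voluntary market it may also turn a buyer away, which counts as position $T$.

Each buyer is negligible. Given the behavior of the others, a mechanism therefore presents him with a set of *offers* $(t,p)$, each consisting of an expected position and an expected payment. In a *buyer equilibrium*, almost every buyer takes his best option.

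A *price list* is a finite union of closed intervals in $[0,\infty)$, with points and half-lines allowed. Each customer pays a listed price. Those who pay more rank higher, and those who pay the same price share a level. A level with positive mass is a *pool*. Posted prices, finite menus of tiers, and all-pay auctions with a reserve are all price lists.

**Equilibrium.** A profile of mechanisms, together with a buyer equilibrium, is an *equilibrium* if no seller can earn more by switching to any other mechanism, under any buyer equilibrium that follows. This is strong robustness in the sense of Han (2007). Like a monopoly designer, a deviating seller gets the buyer equilibrium she prefers.

### 2.2 A Market for Positions

Let seller $i$'s *supply* $X_i(t)$ be $n$ times the mass of her customers whose expected position is at most $t$. Then $Q(t)=\frac1n\sum_iX_i(t)$ is the total mass of such customers. Define

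$$D(\theta)=1-F(\theta),\qquad \vartheta(Q)=F^{-1}(1-Q),\qquad R(\theta)=\theta D(\theta),\qquad \mathcal R(Q)=Q\,\vartheta(Q).$$

The first lemma is Xiao's majorization condition, written in terms of positions and allowing for delay. The second is the envelope theorem. All proofs are in the Appendix.

**Lemma 1 (Feasibility).** *Under any mechanism,*

$$\int_0^tX_i(u)\,du\le \frac{t^2}{2}\tag{2}$$

*for all $t\le1$. Conversely, a supply that satisfies (2) for all $t\ge0$ can be delivered by a menu with lotteries and delay.*

**Lemma 2 (Market Prices).** *In any buyer equilibrium there is a schedule*

$$\pi(t)=c+\int_t^T\vartheta(Q(u))\,du,\tag{3}$$

*with $c=0$ in a voluntary market and $c\ge0$ in a covered market, such that the offers taken lie on its graph and no available offer lies below it. Conversely, if offers and supplies have these properties, then assigning higher types to earlier positions is a buyer equilibrium.*

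## 3. Equilibrium

### 3.1 Existence

Define

$$\psi(\theta)=\theta^2f(\theta),\qquad J_n(\theta)=\theta-\frac{1-F(\theta)}{nf(\theta)}.$$

The function $J_n=(N\theta+J)/n$ is strictly increasing. Its zero $\theta^C<\theta^M$ is the price in an $n$-firm Cournot market with demand $D$ and zero costs.

The equilibrium has two cutoffs. Types above $\theta_A$ enter an auction, and types between $\theta_B$ and $\theta_A$ buy a basic tier. Write $a^*=D(\theta_A)$ and $b^*=D(\theta_B)$, and define the basic price and the reserve price by

$$p_B=\frac{n}{2N}\big[\psi(\theta_A)-\psi(\theta_B)\big],\qquad r=p_B+\theta_A\,\frac{b^*-a^*}{2}.\tag{4}$$

The cutoffs solve

$$n\big[\psi(\theta_A)+\psi(\theta_B)\big]+N\theta_A(b^*-a^*)=2R(\theta_A),\tag{5}$$

$$p_B=\theta_B\Big(T-\frac{a^*+b^*}{2}\Big)\ \text{ if } T<\infty,\qquad\theta_B=0\ \text{ if } T=\infty.\tag{6}$$

**Lemma 3.** *Equations (5) and (6) have exactly one solution with $0\le\theta_B<\theta^C\le\theta_A$. It satisfies $\theta_A<\theta^M$ and $0<p_B<r$.*

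**Theorem 1 (Existence).** *For every $n\ge2$, in both markets, it is an equilibrium for every seller to post the price list*

$$\{p_B\}\cup[r,\infty).$$

*Types above $\theta_A$ are fully separated, obtain status $F(\theta)$, and pay $r+\int_{\theta_A}^\theta z\,dF(z)$. Types in $(\theta_B,\theta_A)$ are pooled and pay $p_B$. Types below $\theta_B$ are excluded.*

*Proof sketch.* Suppose seller 1 deviates. Let $a$ and $t_B$ be the positions at which the market schedule falls to $r$ and to $p_B$. Each rival then fills the ranks $[0,a]$ by auction. Her basic tier must average to position $t_B$, so it fills the ranks $[a,2t_B-a]$.

Seller 1 earns the industry's revenue less her rivals' revenue. Bound the industry's revenue beyond position $a$ by the tangents to $R$ at $\theta_A$ and $\theta_B$. By (4), the position $t_B$ drops out of this bound. By (5), a unit increase in $a$ costs seller 1 the constant amount $\mathcal R(a^*)$, while it earns her $\mathcal R(a)$ as long as $a\le D(\theta^C)$. The bound thus has a local maximum at $a^*$.

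Because $\mathcal R$ is hump-shaped, a very small $a$ could look better still. To exploit it, seller 1 would have to supply more early positions than (2) allows. The Appendix uses this constraint to make the bound global. ∎

The two distortions admit bounds that do not depend on $F$.

**Corollary 1.** *Fewer than $1/n$ of all buyers are excluded, and at most $1/n$ of each seller's customers are in the basic tier.*

**Example (Uniform distribution).** Let $F(\theta)=\theta$. For a pure status good,

$$\theta_A=\frac{2(2n-1)^2}{7n^3-n^2-3n+1},\qquad \theta_B=\frac{n}{2n-1}\,\theta_A.$$

Setting $n=1$ recovers the monopoly solution $\theta_A=\theta_B=1/2$. Duopolists pool the types between $12/47$ and $18/47$. In a covered market, $\theta_A=2/(2n+1)$. Duopolists then pool 40% of all buyers at the price $0.16$ and start their auctions at $0.24$.

### 3.2 Uniqueness

Call an equilibrium *symmetric* if all sellers have the same supply. Their lists may still differ in prices that nobody pays.

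**Theorem 2 (Uniqueness).** *Every symmetric equilibrium in which sellers post price lists has the allocation and payments of Theorem 1.*

To see why auctions alone fail, suppose all sellers run an auction with a reserve $\hat r>0$ that admits the types above $\hat\theta$. A lower reserve takes customers from the rivals, and each of them is worth $\hat r$. The first-order condition is $R(\hat\theta)-n\psi(\hat\theta)=N\hat r$, which implies $J_n(\hat\theta)<0$. But $J_n$ is a seller's marginal revenue from improving a customer's position. She therefore gains by moving her last customers back to the position of the marginal one. In equilibrium, the auction stops before $J_n$ turns negative, and the pool straddles the Cournot type.

Say that an outcome *sorts efficiently* if every participant has status $F(\theta)$, as under monopoly. The next result does not assume symmetry.

**Corollary 2.** *No equilibrium in price lists sorts efficiently.*

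**Remark.** Theorem 2 uses deviations with lotteries and delay. If these are prohibited, Theorem 1 still holds, but other equilibria may appear. I also make no uniqueness claim when sellers use more elaborate mechanisms on the equilibrium path. Competing-mechanism games typically have many such equilibria (Yamashita 2010).

## 4. Welfare

I now compare the equilibrium with a monopoly that owns the same total capacity. In a voluntary market, the monopolist excludes the types below $\theta^M$ and separates the rest (Xiao 2024).

**Proposition 1 (Consumers).** *In a voluntary market, every type above $\theta_B$ is strictly better off under competition. The types above $\theta^M$ keep their monopoly status, and their payments all fall by the same amount.*

For the monopolist's customers, competition works like a lump-sum rebate. The price of an upgrade reflects the scarcity of early positions, and that scarcity does not depend on who owns them. This limits how far revenue can fall.

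**Proposition 2 (Revenue).** *For every $n$, industry revenue is at least $R(\theta^M)/2$. It converges to $\mathbf E[\theta(1-F(\theta))]$ as $n\to\infty$. For a pure status good, it always exceeds half of the monopoly revenue, and the factor one half cannot be improved.*

With uniform types and a pure status good, duopolists keep about 90% of the monopoly revenue, and the share tends to 80% as $n$ grows.

Xiao shows that a single free tier maximizes consumer surplus when $F$ has an increasing failure rate and subsidies are unavailable. A monopolist could implement the outcome of Theorem 1, so competition never does better for consumers than that policy.

When there is no exclusion to undo, competition affects total surplus only through sorting.

**Proposition 3 (Efficiency).** *In a covered market, every equilibrium in price lists yields strictly less total surplus than full separation of all types.*

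## 5. Extensions

### 5.1 General Intrinsic Values

The covered market assumes that buyers cannot leave. Its equilibrium survives when they can, provided the good has a small intrinsic value.

**Proposition 4.** *Let $v$ be any increasing function with*

$$v(0)\ge\frac{1}{n(n-1)f(0)},$$

*and let buyers opt out for a payoff of zero. Then the covered-market price lists of Theorem 1 form an equilibrium.*

Xiao shows that a monopolist serves and separates all types if $v$ is increasing and concave and $v(0)\ge(1+v'(0))/f(0)$. This implies the hypothesis of Proposition 4 for every $n\ge2$. In such a market, monopoly attains the first best and the competitive equilibrium of Theorem 1 does not.

### 5.2 Entry with New Capacity

Suppose each seller has capacity $k\ge1/n$, so that status is $1-t/(nk)$. When $k=1$, each entrant is as large as Xiao's monopolist, and her customers outrank everyone who does not buy from her. Multiplying payoffs by $nk$ turns the voluntary market into the one above with $T=nk(1+\alpha)$, and leaves the covered market unchanged. Theorems 1 and 2 therefore apply, with prices divided by $nk$.

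## 6. Conclusion

Under Myerson regularity, competing sellers of positional goods have an equilibrium in simple price lists that withstands every deviation in mechanisms. Each offers one basic tier and auctions the positions above it. Competition thus trades exclusion for pooling, and it leaves the contest for the top positions intact.

Three cases remain open: sellers with unequal capacities, the full set of asymmetric equilibria, and nonproportional intrinsic values below the threshold in Proposition 4.

## Appendix: Proofs

### A.1 Proofs of Section 2

**Proof of Lemma 1.** Break ties at random, and scale ranks by $n$. A served customer's realized position is at least his rank. Now $\int_0^tX_i$ is $n$ times the integral of $(t-\text{expected position})^+$ over seller $i$'s customers. By Jensen's inequality, it is at most $\int_0^\infty(t-u)^+du=t^2/2$.

For the converse, let $m=X_i(\infty)$. Let $Z$ have distribution function $X_i/m$, and let $V$ be uniform on $[0,m]$. Condition (2) gives $\mathbf E(t-Z)^+\le\mathbf E(t-V)^+$ for $t\le m$. The inequality extends to $t>m$, where the right side has slope one. By Strassen's theorem (Shaked and Shanthikumar 2007, Theorem 4.A.5), it implies that $Z$ and $V$ can be coupled with $\mathbf E[V\mid Z]\le Z$. Give a buyer who is promised $Z$ a rank drawn from the law of $V$ given $Z$, and add the delay $Z-\mathbf E[V\mid Z]$. ∎

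Average (2) over sellers, and write a decreasing function as a mixture of indicators of intervals $[0,t]$. This gives

$$\int_0^1\lambda(t)\,[Q(t)-t]\,dt\le0\quad\text{for every integrable, decreasing }\lambda\ge0.\tag{A.1}$$

**Proof of Lemma 2.** Let $C(\theta)$ be the infimum of $\theta t+p$ over all available options, and let $c=C(0)$. The function $C$ is concave, and its derivative is the position $t(\theta)$ that type $\theta$ takes. Hence $t(\theta)$ is decreasing, and

$$\sup_\theta\,[C(\theta)-\theta t]=c+\int_0^{\bar\theta}(t(z)-t)^+dz=\pi(t).$$

Every available offer therefore has $p\ge\pi(t)$, with equality if some type finds it optimal. Conversely, $\pi$ is convex with slope $-\vartheta(Q(t))$, so each type's assigned position minimizes $\theta t+\pi(t)$. ∎

### A.2 Consequences of Regularity

Let $Q^M=D(\theta^M)$ and $Q^C=D(\theta^C)$. Define

$$w=\frac1D,\qquad e=\frac{\theta f}{D},\qquad \ell(Q)=\mathcal R(Q^M)-\mathcal R(\min\{Q,Q^M\}),\qquad g_t(X)=X\,\vartheta\Big(\frac{X+Nt}{n}\Big).$$

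Note that $e=Rw'$, $\psi=eR=R^2w'$, and $R'=D(1-e)$. Also, $J_n\ge0$ if and only if $e\ge1/n$, and $J\ge0$ if and only if $e\ge1$.

**Lemma A.1.**

*(a) $w$ and $\ell$ are convex, and $\mathcal R$ is concave with $\mathcal R'(Q)=J(\vartheta(Q))$. Moreover, $F\le e$ and $R\le F/f(0)$.*

*(b) On $[0,\theta^M]$, $e$ and $\psi$ are strictly increasing, and $\psi'\ge2eR'$.*

*(c) For all $z\le\theta^M$ and all $Q$, we have $\mathcal R(Q)+\ell(Q)\le\psi(z)+R'(z)\,\vartheta(Q)$.*

*(d) $g_t$ is concave. For $t\in(0,1)$, we have $g_t(t)=\mathcal R(t)$ and $g_t'(t)=J_n(\vartheta(t))$.*

*Proof.* (a) The curvature claims are standard (see Ewerhart 2013). They follow from $w''=f^2J'/D^3$ and the formula for $\mathcal R'$. Convexity of $w$ gives $\theta w'(0)\le w(\theta)-1\le\theta w'(\theta)$, which yields the two bounds.

(b) On this interval $R$ is strictly increasing, and $w'$ is positive and increasing.

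(c) By (b), $R'=D(1-e)$ decreases to zero on $[0,\theta^M]$. Hence $R(\min\{\theta,\theta^M\})$ is concave. At $\theta=\vartheta(Q)$, the left side of (c) is this function, and the right side is its tangent at $z$.

(d) Put $Q=(X+Nt)/n$ and $\omega=X/(X+Nt)$. Then $g_t'(X)=(1-\omega)\vartheta(Q)+\omega J(\vartheta(Q))$. As $X$ rises, both $\vartheta(Q)$ and $J(\vartheta(Q))$ fall, and weight shifts to the smaller of the two. ∎

**Lemma A.2.** *Let $\phi(\theta)=\theta(\theta-\lambda)f(\theta)$. If $0\le\lambda\le y<x$ and $J_n(x)\le\lambda$, then*

$$n[\phi(x)-\phi(y)]\ge(Nx-n\lambda)\,[F(x)-F(y)].$$

*Proof.* Let $G(\theta)=(\theta-\lambda)D(\theta)$, so that $\phi=GRw'$. Put $\delta=F(x)-F(y)$ and

$$\gamma=\frac{w(x)-w(y)}{x-y}=\frac{\delta}{(x-y)D(x)D(y)}.$$

Convexity gives $w'(y)\le\gamma\le w'(x)$. The condition $J_n(x)\le\lambda$ says $G(x)w'(x)\le1/n$, so $\gamma G(x)\le1/n$. Since $G(x)-G(y)=(x-y)D(y)-(x-\lambda)\delta$,

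$$\gamma[G(x)-G(y)]=\frac{\delta}{D(x)}[1-\gamma G(x)]\ge\frac{N\delta}{nD(x)}.$$

In particular, $0\le\gamma G(y)\le1/n$, and $R(x)-R(y)=G(x)-G(y)-\lambda\delta\ge-\lambda\delta$. Therefore

$$\phi(x)-\phi(y)\ge\gamma[G(x)-G(y)]R(x)+\gamma G(y)[R(x)-R(y)]\ge\frac{(Nx-\lambda)\delta}{n},$$

which implies the claim. ∎

### A.3 Proofs of Section 3.1

**Proof of Lemma 3.** Write $x=\theta_A$, $y=\theta_B$, $\delta=F(x)-F(y)$, and, if $T<\infty$, $\sigma=2T-D(x)-D(y)$. Equation (5) is $E=0$, and (6) with $T<\infty$ is $H=0$, where

$$E=n[\psi(x)+\psi(y)]+Nx\delta-2R(x),\qquad H=n[\psi(x)-\psi(y)]-Ny\sigma.$$

Their partial derivatives are

$$E_x=n\psi'(x)-2R'(x)+N\delta+Nxf(x),\qquad E_y=n\psi'(y)-Nxf(y),$$

$$H_x=n\psi'(x)-Nyf(x),\qquad H_y=-n\psi'(y)-N\sigma-Nyf(y).$$

Fix $y\le\theta^C$. If $x\ge\theta^M$, then $\psi(x)\ge R(x)$, so $E>0$. At $x=\theta^C$ we have $R(x)=n\psi(x)$, so Lemma A.2 with $\lambda=0$ gives $E\le0$. For $x\in[\theta^C,\theta^M]$, the bound $e(x)\ge1/n$ and Lemma A.1(b) give

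$$n\psi'(x)\ge2R'(x),\qquad 0\le R'(x)\le Nxf(x).\tag{A.2}$$

Thus $E_x>0$, and $E=0$ has a unique root $x=\xi(y)\in[\theta^C,\theta^M)$. The function $\xi$ is continuously differentiable, and $\xi(\theta^C)=\theta^C$. This settles the covered market.

Let $T<\infty$. The function $H(\xi(y),y)$ is positive at $y=0$ and negative at $y=\theta^C$. It suffices to show that its derivative is negative at every zero. That derivative is $H_y-\rho E_y$, where $\rho=H_x/E_x$. By (A.2), both $E_x+H_x$ and $2E_x-H_x$ are nonnegative, so $\rho\in[-1,2]$. It remains to check the two endpoints.

At $\rho=-1$, we have $H_y+E_y=-N\sigma-N(x+y)f(y)<0$.

For $\rho=2$, use $n\psi(x)\ge R(x)$ twice. With $E+H=0$, it gives $y\sigma\ge x\delta$. With $E=0$, it gives

$$N\delta\le D(x).\tag{A.3}$$

Convexity of $w$ and (A.3) imply $(x-y)f(y)\le\delta D(y)/D(x)\le2\delta$. Hence $\sigma\ge x(x-y)f(y)/(2y)$. Also, $n\psi'(y)\ge2nyf(y)[1-e(y)]\ge2Nyf(y)$. Combining these bounds,

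$$2E_y-H_y\ge\frac{Nf(y)}{2y}\,(x^2-5xy+14y^2)>0.$$

Finally, $p_B>0$ because $\psi$ is strictly increasing below $\theta^M$. ∎

**Proof of Theorem 1.** Let $t^*=(a^*+b^*)/2$. On the path, each seller supplies $Q^*(t)$, which equals $t$ on $[0,a^*]$, $a^*$ on $[a^*,t^*)$, and $b^*$ afterwards. Take $c=p_B$ in a covered market. By (4) and (6), $\pi(a^*)=r$ and $\pi(t^*)=p_B$. By Lemma 2, this is a buyer equilibrium.

Now let seller 1 use any mechanism, and fix any buyer equilibrium. Let $X$ be her supply, and let $\Pi$ be $n$ times her revenue.

*Step 1: The rivals' response.* Define

$$a=\min\{t\ge0:\pi(t)\le r\},\qquad t_B=\min\{t\ge0:\pi(t)\le p_B\}.$$

The schedule $\pi$ is strictly decreasing to the left of any position that a positive type finds optimal.

Consider one rival. No pool forms at a price in $[r,\infty)$, since its members would gain by paying slightly more. Her auction customers therefore fill an interval of positions $[0,a']$. The price $r$ buys position $a'$, so $\pi(a')\le r$. The customers ahead of $a'$ pay more than $r$. Hence $a'=a$.

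Her basic tier has some position $t'$ with $\pi(t')\le p_B$. If the tier is used, $\pi(t')=p_B$ and $t'=t_B$. If it is unused, $t'=a\le t_B\le t'$. In both cases it fills the ranks $[a,2t_B-a]$.

Thus $n$ times the rival's revenue is

$$\int_0^a\pi\,dt+2(t_B-a)p_B=\int_0^at\,\vartheta(Q)\,dt+ar+2(t_B-a)p_B.$$

By (3), industry revenue is $c+\int_0^T\mathcal R(Q)\,dt$. Since $nQ=X+Nt$ on $[0,a)$,

$$\Pi=\int_0^ag_t(X)\,dt+n\Big[c+\int_a^T\mathcal R(Q)\,dt\Big]-N\big[ar+2(t_B-a)p_B\big].\tag{A.4}$$

*Step 2: Tangent bounds.* We have $\int_a^{t_B}\vartheta(Q)\,dt\le r-p_B$ and $c+\int_{t_B}^T\vartheta(Q)\,dt\le p_B$. Apply Lemma A.1(c) with $z=\theta_A$ and with $z=\theta_B$:

$$\int_a^{t_B}[\mathcal R(Q)+\ell(Q)]\,dt\le\psi(\theta_A)(t_B-a)+R'(\theta_A)(r-p_B),$$

$$c+\int_{t_B}^T[\mathcal R(Q)+\ell(Q)]\,dt\le\psi(\theta_B)(T-t_B)+R'(\theta_B)\,p_B.$$

In a covered market, the term with $\psi(\theta_B)$ is absent and $R'(\theta_B)=1$.

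Substitute these bounds into (A.4). By (4), the coefficient of $t_B$ is $n[\psi(\theta_A)-\psi(\theta_B)]-2Np_B=0$. By (4) and (5), the coefficient of $a$ is $-n\psi(\theta_A)-Nr+2Np_B=-\mathcal R(a^*)$. Hence $\Pi\le B+\Gamma$, where $B$ does not depend on the deviation and

$$\Gamma=\int_0^a[g_t(X)-\mathcal R(a^*)]\,dt-n\int_a^T\ell(Q)\,dt.$$

On the path, both tangent bounds hold with equality, and $\Gamma$ equals $\Gamma^*=\int_0^{a^*}[\mathcal R(t)-\mathcal R(a^*)]\,dt$. It remains to show that $\Gamma\le\Gamma^*$.

*Step 3: Capacity.* Recall that $Q^M<a^*\le Q^C$. Define a multiplier that depends on the deviation:

$$\lambda(t)=\begin{cases}J_n(\vartheta(t)),&t<\min\{a,Q^C\},\\ J(\vartheta(t)),&a\le t<Q^M,\\ 0,&\text{otherwise.}\end{cases}$$

It is nonnegative and integrable. It is decreasing because $J\le J_n$.

For $t<a$, I claim that

$$g_t(X)\le\mathcal R(\min\{t,a^*\})+n\lambda(t)(Q-t).\tag{A.5}$$

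If $t\le Q^C$, this follows from Lemma A.1(d), because $X-t=n(Q-t)$ and $\mathcal R$ decreases beyond $a^*$. If $t>Q^C$, then $g_t(X)\le g_{Q^C}(X)\le\mathcal R(Q^C)\le\mathcal R(a^*)$.

For $t>a$, convexity of $\ell$ gives $-\ell(Q)\le-\ell(t)+\lambda(t)(Q-t)$. Integrate both inequalities and apply (A.1):

$$\Gamma\le\int_0^{\min\{a,a^*\}}[\mathcal R(t)-\mathcal R(a^*)]\,dt-n\int_a^T\ell(t)\,dt.$$

If $a\ge a^*$, the right side equals $\Gamma^*$. If $a<a^*$, then

$$\Gamma^*-\Gamma\ge\int_a^{a^*}[\mathcal R(t)+\ell(t)-\mathcal R(a^*)]\,dt\ge0,$$

because $\mathcal R(t)+\ell(t)=\mathcal R(\max\{t,Q^M\})\ge\mathcal R(a^*)$ for $t\le a^*$. ∎

**Proof of Corollary 1.** By Lemma A.1(a), $F(\theta_B)\le e(\theta_B)<1/n$. Inequality (A.3) uses only (5), so it holds in both markets. It says $N(b^*-a^*)\le a^*$, which is $b^*-a^*\le b^*/n$. ∎

### A.4 Proofs of Section 3.2

**Proof of Theorem 2.** Fix a symmetric equilibrium in price lists, with common supply $Q$ and schedule $\pi$. Sales are positive, since otherwise a seller would gain by selling one small tier. A pool can form only at the highest price of a component of the list, so there are finitely many pools.

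From the top, each seller's ranks begin with a separating interval $[0,A_0]$, where possibly $A_0=0$. Next comes a maximal *block* of $K\ge0$ adjacent pools $[A_{k-1},A_k]$. Let

$$\theta_k=\vartheta(A_k),\qquad q_k=\theta_kf(\theta_k),\qquad\psi_k=\psi(\theta_k),\qquad R_k=R(\theta_k).$$

Pool $k$ has half-width $h_k=(A_k-A_{k-1})/2$, position $t_k=A_{k-1}+h_k$, and price $p_k=\pi(t_k)$. Set $t_0=A_0$, $p_0=\pi(A_0)$, and $h_0=h_{K+1}=0$. Between $t_k$ and $t_{k+1}$, we have $Q=A_k$, and $\pi$ falls at the rate $\theta_k$.

Call the block *open* if nobody is served below it and $p_K>0$. Otherwise call it *closed*. In a closed block, either $p_K=\theta_K=0$ or a separating interval starts at $A_K$.

*Step 1: A family of deviations.* Suppose $A_0>0$ and $K\ge1$. Fix $\zeta>0$ and real numbers $z_0,\dots,z_K$. If the block is closed, require

$$z_K\ge0,\qquad z_{K-1}+z_K\ge0.\tag{A.6}$$

Put $\dot t_0=z_0$, $\dot t_k=(z_{k-1}+z_k)/2$ for $1\le k\le K$, and $\dot t_{K+1}=0$. Take $d$ large and then $\varepsilon>0$ small. Construct a new outcome as follows.

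*Rivals.* Each boundary $A_k$ moves to $\tilde A_k=A_k+\varepsilon z_k$, so the price $p_k$ buys position $t_k+\varepsilon\dot t_k$. Any ranks beyond $\tilde A_K$ are sold as before. Call the resulting supply $\tilde Y$.

*Schedule.* The new schedule $\tilde\pi$ interpolates linearly between the points $(t_k+\varepsilon\dot t_k,\,p_k)$ for $0\le k\le K$ and $(A_k-\varepsilon d,\,\pi(A_k))$ for $0<k<K$. After the last pool, there are three cases.

- If the block is closed, $\tilde\pi$ runs linearly to $(A_K,\pi(A_K))$ and then equals $\pi$.
- If it is open and $T<\infty$, $\tilde\pi$ runs linearly to $(A_K-\varepsilon d,\,\pi(A_K))$ and then to $(T,0)$.
- If it is open and $T=\infty$, then $A_K=1$. The schedule falls at the rate $\vartheta(1-\varepsilon d)=O(\varepsilon)$ until position $1$ and is then flat. It stays positive because $p_K>0$.

*Deviator.* From $\tilde A_0$ on, market supply is $\tilde Q=D(-\tilde\pi')$, and the deviator supplies the residual $\tilde X=n\tilde Q-N\tilde Y$. Before $\tilde A_0$, she supplies $\min\{t,\tilde A_0-\sqrt{2\varepsilon\zeta}\}$, and $\tilde\pi$ is extended backward by (3).

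Both $\tilde Q$ and $\tilde X$ are increasing. They jump up by order $\sqrt\varepsilon$ at $\tilde A_0$ and by order one at each pool. They jump up at $A_k-\varepsilon d$, because a large $d$ shortens the preceding segment and lengthens the next. At the end of a closed block, monotonicity follows from $\dot t_K\ge0$.

The rivals' unused prices remain on or above the schedule. No price in $(p_1,p_0)$ is listed, by Lemma 2. A listed price that ranks just below pool $k$ is at least $\pi(A_k)$. It now buys position $\tilde A_k$, where $\tilde\pi\le\pi(A_k)$ by the choice of $d$ or by $z_K\ge0$. In a closed block, the newly unused prices between $\pi(\tilde A_K)$ and $\pi(A_K)$ also buy $\tilde A_K$.

One adjustment may be needed at the top. Suppose $\tilde\pi(0)>\pi(0)$ and some rivals' auctions are capped at exactly $\pi(0)$. Let those rivals pool the ranks $[0,2u]$, where the intermediate value theorem gives $u=O(\varepsilon)$ with $\tilde\pi(u)=\pi(0)$. This changes the deviator's scaled revenue by at most $\int_0^{2u}t\,\vartheta(t/n)\,dt=o(\varepsilon)$.

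By Lemmas 1 and 2, the construction is a buyer equilibrium after a deviation, provided the slack $S(t)=t^2/2-\int_0^t\tilde X$ is nonnegative.

*Step 2: First-order effects.* Consider a linear segment of slope $-\theta_k$ whose price drop is fixed and whose length changes by $\varepsilon l$. To first order, the resulting change in market supply integrates to $\varepsilon q_kl$ over the segment. Industry revenue changes by $\varepsilon\psi_kl$. Before $\tilde A_0$, the deviator withholds supply with integral $\varepsilon\zeta$, and its marginal value is $J_n(\theta_0)+o(1)$ by Lemma A.1(d). Hence $\Pi$ changes by $\varepsilon\dot\Pi+o(\varepsilon)$, where

$$\dot\Pi=R_0z_0-J_n(\theta_0)\zeta+\sum_{k=0}^K\big[n\psi_k(\dot t_{k+1}-\dot t_k)-N\Delta_kz_k\big].\tag{A.7}$$

Here $\Delta_k=\theta_k(h_k+h_{k+1})$ is the price drop after $t_k$, except that $\Delta_K=p_K$ in an open block.

Next consider the slack. It is nonnegative up to $\tilde A_0$, where it equals $\varepsilon\zeta$. It stays above $\varepsilon\zeta-O(\varepsilon^2)$ until the first pool. After pool $k$ we have $\tilde X=A_k+O(\varepsilon)$, so $S(t)\ge S(A_k)-O(\varepsilon^2)$ until the next pool. For $k=K$, this bound holds for all later $t$, because beyond a closed block the original feasible supply resumes. It therefore suffices that $S(A_k)$ be positive to first order for $k=1,\dots,K$.

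Each rival's own slack at $A_k$ is $O(\varepsilon^2)$, so

$$S(A_k)=-n\int_0^{A_k}(\tilde Q-Q)\,dt+O(\varepsilon^2).$$

For $k<K$, the first-order coefficient is $nq_kd$ plus terms free of $d$. The same holds for $k=K$ in an open block, with $nh_Kd$ in place of $nq_Kd$ if $T=\infty$. A large $d$ meets all these constraints and does not affect (A.7).

An open block thus imposes no constraint. A closed block imposes only $\dot S>0$, where

$$\dot S=\zeta+n\sum_{k=0}^K\big[(h_k+h_{k+1})z_k-q_k(\dot t_{k+1}-\dot t_k)\big].\tag{A.8}$$

The first term in the brackets comes from moving the pools, since $\sum_{k=1}^K2h_k\dot t_k=\sum_{k=0}^K(h_k+h_{k+1})z_k$.

*Step 3: There is a pool.* Suppose $K=0$. Use the same construction up to $\tilde A_0$. After it, let $\tilde\pi$ run linearly to $(T,0)$ if $\theta_0>0$ and be flat otherwise. The slack stays above $\varepsilon\zeta-O(\varepsilon^2)$ there, and

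$$\dot\Pi=(R_0-n\psi_0-Np_0)z_0-J_n(\theta_0)\zeta.$$

Taking $z_0=0$ gives $J_n(\theta_0)\ge0$. Hence $\theta_0>0$, $p_0>0$, and $n\psi_0\ge R_0$. Then $z_0=-1$ with a small $\zeta$ is profitable, a contradiction.

*Step 4: The top is not pooled.* Suppose $A_0=0$. Move every pool in the block back by $\varepsilon$, so that $\dot t_k=1$ for $1\le k\le K$. From the first pool on, define the schedule as in Step 1. Fix $\mu>2N$. Let the deviator add a tier at position $\varepsilon\mu$, of the size that makes $n\tilde Q=\varepsilon\mu$ from there until the first pool.

Any price above $p_1$ that a rival lists is at least $\pi(0)$. Suppose $\tilde\pi$ reaches $\pi(0)$ at position $u$. Ahead of her first pool, a rival then supplies $0$ if $\pi(0)$ is unlisted, $2u$ if it is an isolated price, and $u$ if it starts an interval. Slopes are at most $\bar\theta$ in absolute value, so $\tilde\pi(\varepsilon)\le\pi(0)$. Hence either $\tilde\pi(0)\le\pi(0)$ and we take $u=0$, or the intermediate value theorem gives a consistent $u\in[0,\varepsilon]$.

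Each rival's boundaries therefore move by $\varepsilon z_k$, with $z_0\in[0,2]$ and $z_k=2-z_{k-1}$. These values satisfy (A.6). In what follows, $z_k$ denotes their average over the rivals. The new tier has positive size, and it satisfies $\tilde X\le t$. For any fixed $\hat\theta\in(\theta_1,\bar\theta)$, it adds at least $\varepsilon\hat\theta h_1(\mu-Nz_0)+o(\varepsilon)$ to $\Pi$.

If the block is open, a large $\mu$ makes the deviation profitable, and a large $d$ then makes it feasible. If the block is closed, note that $\sum_{k=0}^K(h_k+h_{k+1})z_k=A_K$. The calculations of Step 2 give

$$\dot S=n(A_K+q_K)-h_1\mu,\qquad\dot\Pi\ge\hat\theta\,(h_1\mu-nq_K-NA_K).$$

Choose $h_1\mu=nq_K+(n-\frac12)A_K$. Then $\mu>2N$, and both expressions are positive. This is a contradiction, so $A_0>0$.

*Step 5: There is exactly one pool.* We now know that $A_0>0$ and $K\ge1$. For a closed block, equilibrium requires $\dot\Pi\le0$ whenever $\zeta\ge0$, (A.6) holds, and $\dot S\ge0$. The boundary cases follow by raising $\zeta$ slightly. By Farkas' lemma, there is $\lambda\ge0$ such that $\dot\Pi+\lambda\dot S\le0$ whenever $\zeta\ge0$ and (A.6) holds. For an open block, the same is true with $\lambda=0$ and without (A.6).

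Let $\phi_k=\theta_k(\theta_k-\lambda)f(\theta_k)$ and $\phi_{K+1}=\phi_K$. Collecting terms in (A.7) and (A.8),

$$\dot\Pi+\lambda\dot S=[\lambda-J_n(\theta_0)]\zeta+\sum_{k=0}^KL_kz_k,$$

where

$$L_0=R_0-\tfrac n2(\phi_0+\phi_1)-h_1(N\theta_0-n\lambda),$$

$$L_k=\tfrac n2(\phi_{k-1}-\phi_{k+1})-(h_k+h_{k+1})(N\theta_k-n\lambda)\quad\text{for }k\ge1.$$

The one exception is that $L_K=\frac n2(\psi_{K-1}-\psi_K)-Np_K$ in an open block.

It follows that $L_k\le0$ for all $k$ and that $J_n(\theta_0)\ge\lambda$. Since $n\phi_k-R_k=nq_k[J_n(\theta_k)-\lambda]$, we have $n\phi_0\ge R_0$. I now establish four facts.

(i) *A closed block has $K\ge2$.* If $K=1$, the direction $(z_0,z_1)=(-1,1)$ satisfies (A.6). But

$$L_1-L_0=n\phi_0-R_0+Nh_1(\theta_0-\theta_1)>0.$$

In every remaining case $z_0$ is unrestricted, so $L_0=0$.

(ii) *$\theta_k\ge\lambda$ for all $k$.* This is clear for an open block and for $k=0$. In a closed block, suppose $k\ge1$ is the first index with $\theta_k<\lambda$. Then $\phi_{k-1}\ge0\ge\phi_{k+1}$ and $N\theta_k<n\lambda$, so $L_k>0$, a contradiction.

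(iii) *$J_n(\theta_1)<\lambda$.* Otherwise $n\phi_1\ge R_1$, and $J_n\ge\lambda$ throughout the first pool. Using $-J=N\theta-nJ_n$,

$$R_0-R_1=-\int_{A_0}^{A_1}J(\vartheta(Q))\,dQ<2h_1(N\theta_0-n\lambda).$$

Then $2L_0<2R_0-R_0-R_1-(R_0-R_1)=0$, a contradiction.

(iv) *$K=1$.* Suppose $K\ge2$. From $L_0=0$,

$$\tfrac n2(\phi_0-\phi_1)=n\phi_0-R_0+h_1(N\theta_0-n\lambda)>h_1(N\theta_1-n\lambda).$$

By (ii), (iii), and Lemma A.2, $\frac n2(\phi_1-\phi_2)\ge h_2(N\theta_1-n\lambda)$. Adding the two inequalities gives $L_1>0$, a contradiction.

By (i) and (iv), the block is open and has one pool. Hence $\lambda=0$, $\theta_1<\theta^C\le\theta_0$, and $L_0=L_1=0$. Set $(\theta_A,\theta_B)=(\theta_0,\theta_1)$. Then $L_0=0$ is (5), $L_1=0$ says $p_1=p_B$, and (3) gives (6). Lemma 3 completes the proof. ∎

**Proof of Corollary 2.** Efficient sorting means $Q(t)=\min\{t,m\}$ for some $m\le1$. Then (2) binds on $[0,m]$ on average, and hence for every seller. Thus $X_i=Q$ for all $i$. The equilibrium is symmetric and has no pool, contrary to Theorem 2. ∎

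### A.5 Proofs of Sections 4 and 5

**Proof of Proposition 1.** Under competition, a participant's payoff is $\int_{\theta_B}^\theta[T-t(z)]\,dz$. The integrand is positive, and $t(z)=D(z)$ for $z>\theta_A$. Under monopoly, his payoff is $\int_{\theta^M}^\theta[T-D(z)]\,dz$ if $\theta>\theta^M$ and zero otherwise. The claims follow from $\theta_B<\theta_A<\theta^M$. ∎

**Proof of Proposition 2.** Industry revenue is

$$\Pi^*=c+\int_0^T\mathcal R(Q^*)\,dt=\int_0^{a^*}\mathcal R(t)\,dt+a^*r+(b^*-a^*)p_B.$$

It is at least

$$\int_0^1\mathcal R(Q^*)\,dt=\int_0^{a^*}\mathcal R(t)\,dt+\frac{b^*-a^*}{2}\big[\mathcal R(a^*)+\mathcal R(b^*)\big]+(1-b^*)\mathcal R(b^*).$$

Replace $\mathcal R$ by its chords on $[a^*,b^*]$ and $[b^*,1]$. The area under the resulting function is at most the last expression. That function is concave and nonnegative with maximum $R(\theta^M)$, so its area is at least $R(\theta^M)/2$.

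As $n\to\infty$, Corollary 1 gives $\theta_A\to0$, so $p_B$ and $r$ tend to zero. Hence $\Pi^*\to\int_0^1\mathcal R=\mathbf E[\theta(1-F(\theta))]$.

For a pure status good, monopoly revenue is $\int_0^1\mathcal R(\min\{t,Q^M\})\,dt<R(\theta^M)$. For tightness, take the regular distribution $D(\theta)=(1+\beta\theta)^{-1/\beta}$ and let $\beta\uparrow1$. Then $\int_0^1\mathcal R=1/(4-2\beta)\to1/2$. Meanwhile $Q^M\to0$ and $R(\theta^M)=(1-\beta)^{1/\beta-1}\to1$, so monopoly revenue tends to one. ∎

**Proof of Proposition 3.** Total surplus is a constant minus $\int_0^\infty W(Q(t))\,dt$, where $W(Q)=\int_Q^1\vartheta\ge0$. Strict convexity gives $W(Q)\ge W(t)-\vartheta(t)(Q-t)$ for $t\in(0,1)$, with equality only at $Q=t$. By (A.1), surplus is uniquely maximized by $Q(t)=\min\{t,1\}$. Corollary 2 rules this out. ∎

**Proof of Proposition 4.** By (4), (5), Lemma A.1(a), and Corollary 1,

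$$p_B<\frac{R(\theta_A)}{N}\le\frac{F(\theta_A)}{Nf(0)}\le\frac1{nNf(0)}\le v(0).$$

Every type therefore strictly prefers a basic tier at a position $t_B\le1$ to opting out. Theorem 1 thus covers the equilibrium path and all deviations with $t_B\le1$.

Suppose a deviation leads to $t_B>1$. Define $\pi$ as in the proof of Lemma 2, using the sellers' offers only. Some buyers may now opt out, so we know only that $Q\le D(-\pi')$. Step 1 of the proof of Theorem 1 still determines the rivals' supplies. Moreover, $-\pi'X\le g_t(X)$ on $[0,a)$, and $-\pi'Q\le R(-\pi')$ everywhere.

If $a\ge a^*$, these inequalities suffice for Steps 2 and 3 with the terms in $\ell$ omitted, so $\Pi\le\Pi^*$.

If $a<a^*$, the deviator's total supply is at most $n-N(2t_B-a)<1-N(1-a)\le a$. By (A.5) and (A.1),

$$\Pi\le ar+\int_0^ag_t(X)\,dt\le ar+\int_0^a\mathcal R(t)\,dt<\Pi^*.$$

∎
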